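\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}

\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\ddb}{\partial\overline{\partial}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\av}{\operatorname{av}}

\title[The Gysin map and ABC--Massey products]{The Gysin map and Aeppli--Bott--Chern--Massey products under blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Milivojevi\'c and Stelzig showed that a non-trivial Aeppli--Bott--Chern--Massey product survives a blow-up if its degree is below the real codimension of the center. We give a direct proof, in which their inductively constructed model is replaced by an associative algebra defined by one formula from the Gysin map. Two examples show which hypotheses are needed for products in the spectral sequence sense.
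\end{abstract}

\maketitle

\section{Introduction}

Blow-ups are a classical source of non-formal manifolds. Babenko--Taimanov \cite{BT00} proved that Massey products of small degree survive symplectic blow-ups. On complex manifolds there are finer operations, the Aeppli--Bott--Chern--Massey (ABC--Massey) products, introduced for three inputs by Angella--Tomassini \cite{AT15} and for more inputs by Milivojevi\'c--Stelzig \cite{MS24}. By \cite[Theorem 5.1]{MS24}, a non-trivial such product of degree $<2k$ stays non-trivial on the blow-up $\pi:\tX\to X$ along a submanifold $Z$ of codimension $k$.

The proof given there finds an algebra which retracts onto the forms on $X$ and approximates the forms on $\tX$ in degrees $<2k$. This algebra is a free commutative extension, built by repeatedly adjoining generators as in the theory of bigraded relative models \cite{Ste25}. The ring structure on the cohomology of $\tX$ is used to keep the new relations inside an ideal. We keep the idea of a retraction and remove this construction.

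The point is that Massey products only need an \emph{associative} algebra. A module $N$ with a linear map $\gamma$ to the ground ring is one, under $n\cdot n'=\gamma(n)n'$. Applying this to the Gysin map of the exceptional divisor gives the required algebra in one step. Its map to the forms on $\tX$ is split surjective, with kernel equivalent to the forms on $Z$ shifted by $(k,k)$, and the theorem follows by counting degrees. We use neither free models nor the cohomology ring of $\tX$. The geometric input is the additive blow-up formula, on which the original proof also relies.

We prove the theorem, with the original bound, for ad hoc products on arbitrary complex manifolds, and for products in the spectral sequence sense, of any length and for any base point, on compact ones. The statement in \cite{MS24} does not mention compactness, and a remark there also admits inputs other than Bott--Chern classes. In that generality the spectral sequence version is false: it fails on a Stein manifold, and it fails on a compact manifold for one boundary type of input, which is the only type our proof leaves out. These counterexamples make up Section \ref{sec:ex} and are not used in the proof.

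\subsection*{Related work}
Lambrechts--Stanley \cite{LS08} use a module-level Gysin map to build commutative rational models of blow-ups in a stable range. The product $\gamma(n)n'$ is a known algebraic device, familiar from Smith ideals \cite{BI22} and from Drinfeld's quasi-ideals \cite{Dr21}. Ad hoc triple products on compact manifolds can also be treated by duality, following Taylor \cite{Ta10}, see \cite[\S5]{MS24}; already for ordinary Massey products, that result does not extend to four inputs \cite{MSZ22}. Our examples exploit triple products created by blowing up. Such products were found, and computed with currents in a similar way, by Placini--Stelzig--Zoller \cite{PSZ24}.

\section{Preliminaries}

Ambient manifolds are connected and submanifolds are closed. We write $A_X$ for the complex-valued forms on $X$. An \emph{algebra} is an associative bigraded algebra with anticommuting differentials $\del,\delbar$ that are derivations. It need not be commutative or unital.

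\subsection{Double complexes}
Double complexes are bounded, and $V[i]$ is $V$ shifted up by $(i,i)$. An \emph{$E_1$-isomorphism} is a map inducing isomorphisms in row and column cohomology. A complex is \emph{acyclic} if its rows and columns are exact. The acyclic complexes are the direct sums of squares, i.e.\ the free modules over $\Lambda(\del,\delbar)$ \cite{KQ20}, \cite{Ste21a}. They are projective and injective, so a surjective $E_1$-isomorphism has a section.

Let $\square$ be the square generated in bidegree $(0,0)$. For every $V$, the projection $\square\to\C$ gives a surjection $\epsilon:V\otimes\square\to V$ from an acyclic complex. Write $V\simeq V'$ if $V$ and $V'$ become isomorphic after adding acyclic complexes. This relation respects sums and tensor products. It holds if there is an $E_1$-isomorphism $V\to V'$, as one sees by splitting $V\oplus (V'\otimes\square)\to V'$.

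The \emph{Schweitzer complex} $S=S_{p,q}$ of $V$ \cite{S07} has terms
\[
S^i(V)=\bigoplus_{\substack{u<p,\ v<q\\ u+v=p+q-2+i}}V^{u,v}\quad(i\le0),\qquad\qquad
S^i(V)=\bigoplus_{\substack{u\ge p,\ v\ge q\\ u+v=p+q-1+i}}V^{u,v}\quad(i\ge1).
\]
Its differential $d_S$ is $\ddb$ on $S^0$ and is induced by $d$ elsewhere. Thus $H_S^0=H_A^{p-1,q-1}$ and $H_S^1=H_{BC}^{p,q}$. We call $i$ the \emph{index} and $u+v$ the \emph{degree}. Since $H_S$ vanishes on squares, it depends only on the $\simeq$-class of $V$. We say that $V$ \emph{starts in degree $c$} if $V\simeq V'$ with $V'$ zero in total degrees $<c$. In that case $H_S(V)$ vanishes in degrees $<c$.

\subsection{ABC--Massey products}
We recall the definitions of \cite[\S3]{MS24}. They make sense, and are natural, for algebras in our sense.

Let $\alpha,\beta,\gamma,\delta$ represent Bott--Chern classes of pure bidegree. A defining system for the \emph{ad hoc quadruple product} is a solution of
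\begin{gather}
\ddb x=\alpha\beta,\qquad \ddb y=\beta\gamma,\qquad \ddb z=\gamma\delta,\label{eq:first}\\
d_S\eta=x\gamma-\alpha y,\qquad d_S\xi=y\delta-\beta z,\label{eq:second}
\end{gather}
where $\eta,\xi$ have index $-1$ in the Schweitzer complexes for the bidegrees of $\alpha\beta\gamma$ and $\beta\gamma\delta$. Its value is the class of
\[
(-1)^{|\alpha|}\alpha\xi-(\del x)z-(-1)^{|x|}x\delbar z+\eta\delta ,
\]
of index $-1$ and degree $|\alpha\beta\gamma\delta|-3$. The \emph{ad hoc triple product} uses only $x,y$, and its value is the Aeppli class of $x\gamma-\alpha y$. That these expressions are cocycles follows from associativity and the Leibniz rule alone. A product is non-trivial if no defining system has value zero.

Now let $n\ge2$ and let $B$ be an algebra. For a pointed manifold one takes for $B$ the ideal $A_X^+$ of forms whose function part vanishes at the base point. Let $C_r(B)$ be a sum of copies of $B^{\otimes(r+1)}$, one for each $r$-element subset of $\{1,\dots,n-1\}$. (This is column $r-1$ in \cite{MS24}.) The differential $C_r\to C_{r-1}$ is the alternating sum of the maps that delete an element of the subset and multiply the two corresponding adjacent factors. Filtering $S(C_\bullet(B))$ by $r$ gives a spectral sequence. An \emph{$n$-fold product in the spectral sequence sense} is an element in the image of its longest differential $d_{n-1}$. It is represented by a cocycle $\mu\in S^i(B)$ and has its input in $H_S^{i+n-2}(B^{\otimes n})$. It is trivial when $[\mu]$ is killed by $d_1,\dots,d_{n-2}$, that is, when $\mu$ is a boundary in the total complex
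\[
T^\bullet(B)=\bigoplus_{r=0}^{n-2}S^{\bullet+r}(C_r(B)).
\]
For ABC--Massey products the input is a Bott--Chern class, so $i+n-2=1$. Other input indices give the variants mentioned in the introduction. In all cases, the degree of a product is the degree of its value.

\subsection{The additive blow-up formula}
Let $\pi:\tX\to X$ be the blow-up along a submanifold $Z$ of codimension $k\ge2$, with exceptional divisor $j:E\to\tX$ and projection $\pi_E:E\to Z$. Put $A=A_X$ and $R=A_{\tX}$, and let $D\supseteq R$ be the currents on $\tX$. The Gysin map $j_*:A_E[1]\to D$ is an $R$-linear map of double complexes. Let $h$ be a real Chern form of $\mathcal O_E(-1)$, and map $A_Z[i]\to A_E[1]$ by $\beta\mapsto h^{i-1}\pi_E^*\beta$. Then
\begin{align}
\textstyle\bigoplus_{i=1}^{k}A_Z[i]&\longrightarrow A_E[1],\label{eq:proj}\\
\pi^*+j_*:\ A\oplus\textstyle\bigoplus_{i=1}^{k-1}A_Z[i]&\longrightarrow D\label{eq:blow}
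\end{align}
are $E_1$-isomorphisms. For Dolbeault cohomology these are the projective bundle and blow-up formulas \cite[Theorems 1.1 and 1.2]{Me20}, which do not require compactness. Row cohomology follows by conjugation. Both maps come from maps of fine sheaves on $X$, so the statements are local and $Z$ need not be connected.

\section{A model for the blow-up}

\begin{prop}\label{prop:model}
There is an algebra $M$ containing $A$, with algebra maps
\[
A\xleftarrow{\ \rho\ }M\xrightarrow{\ \varphi\ }R,\qquad \rho|_A=\id,\qquad\varphi|_A=\pi^*,
\]
such that $\varphi$ has a section $\sigma$ as a map of double complexes and $K:=\ker\varphi\simeq A_Z[k]$.
\end{prop}

\begin{proof}
Consider the map of double complexes
\[
\Phi=\pi^*+j_*+\epsilon:\quad \hat M:=A\oplus A_E[1]\oplus(D\otimes\square)\longrightarrow D,
\]
and put $M=\Phi^{-1}(R)$ and $\varphi=\Phi|_M$. Then $M=A\oplus N$, where $N$ consists of the pairs $(e,P)$ for which $j_*e+\epsilon P$ is smooth. Let $\rho$ be the projection to $A$.

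The complex $N$ is a differential $R$-module, hence a bimodule by the sign rule, and $\varphi|_N$ is a bimodule map. Let $A$ act through $\pi^*$. For $u=(a,n)$ and $u'=(a',n')$ define
\[
uu'=\bigl(aa',\ \varphi(u)\,n'+n\,a'\bigr).
\]
This extends the product of $A$, satisfies the Leibniz rule, and makes $\rho$ multiplicative. Also $\varphi(uu')=\varphi(u)\varphi(n')+\varphi(u)\pi^*a'=\varphi(u)\varphi(u')$. Consequently both ways of bracketing $uu'u''$ give
\[
\bigl(aa'a'',\ \varphi(u)\varphi(u')n''+\varphi(u)n'a''+na'a''\bigr),
\]
so $M$ is an algebra.

Let $W=A\oplus\bigoplus_{i<k}A_Z[i]\oplus(D\otimes\square)$. By \eqref{eq:blow}, the composite $W\to\hat M\to D$ is a surjective $E_1$-isomorphism. A section of it yields $\sigma:D\to\hat M$ with $\Phi\sigma=\id$; in particular $\sigma(R)\subseteq M$. By \eqref{eq:proj}, the composite
\[
D\oplus A_Z[k]\longrightarrow W\oplus A_Z[k]\longrightarrow\hat M=\sigma(D)\oplus K
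\]
is an $E_1$-isomorphism. Dividing by $D$ gives $A_Z[k]\simeq K$.
\end{proof}

This suffices for ad hoc products. For the spectral sequence, fix any point of $\tX$, possibly on $E$, and take its image as the base point of $X$.

\begin{lem}\label{lem:pointed}
Proposition \ref{prop:model} also holds with $A^+,R^+$ in place of $A,R$.
\end{lem}

\begin{proof}
It suffices to find a differential $R$-submodule $D^+\subseteq D$, containing $R^+$ and $j_*A_E$ but not $1$, such that $\C\oplus D^+\subseteq D$ is an $E_1$-isomorphism. Then $D^+\cap R=R^+$, the map \eqref{eq:blow} is an $E_1$-isomorphism also for $A^+$ and $D^+$, and the same proof applies.

Put $\ell=\dim_{\mathbb R}X$, and let $D'\subseteq D$ consist in each degree $c$ of the currents of Sobolev class $W^{-c,\ell}_{\rm loc}$. This is a differential $R$-submodule. It contains $j_*A_E$, because locally $[E]$ is a multiple of $\ddb\log|s|$ for a coordinate $s$, and $\log|s|\in L^\ell_{\rm loc}$. If $G$ is a properly supported parametrix of the $\delbar$-Laplacian, then $\delbar{}^*G$ has order $-1$ and contracts the columns of both $D'/R$ and $D/R$. The rows are treated by conjugation, so $D'\subseteq D$ is an $E_1$-isomorphism.

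Let $\mathfrak m$ be the ideal of smooth functions vanishing at the base point. The reciprocal of the distance to that point is not locally in $L^\ell$, so $1\notin\mathfrak m L^\ell_{\rm loc}$. Obtain $D^+$ from $D'$ by replacing $L^\ell_{\rm loc}$, in degree $0$, by a hyperplane containing $\mathfrak m L^\ell_{\rm loc}$ but not $1$.
\end{proof}

\section{Pulling back Massey products}

\begin{thm}\label{thm:main}
Let $\pi:\tX\to X$ be the blow-up along a submanifold of codimension $k\ge2$, and let $m$ be a non-trivial ABC--Massey product on $X$ of degree $<2k$. Then $\pi^*m$ is non-trivial if
\begin{enumerate}
\item $m$ is an ad hoc product, or
\item $m$ is a product in the spectral sequence sense and $X$ is compact.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose $\pi^*m$ is trivial. We show that $m$ is trivial in $M$; applying $\rho$ then gives a contradiction. Since $M=\sigma(R)\oplus K$ and $K$ starts in degree $2k$, we have:
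\begin{itemize}
\item[$(*)$] Let $w\in S(M)$ be a cocycle which is exact or has degree $<2k$. Then every primitive $v$ of $\varphi(w)$ lifts to a primitive of $w$.
\end{itemize}
Indeed, in either case the $K$-component of $w$ has a primitive in $S(K)$, which we add to $\sigma v$.

(1) Take a defining system in $R$ with value zero. Lift each representative $\pi^*\alpha+\ddb v$ to $\alpha+\ddb\sigma v$. The right-hand sides of \eqref{eq:first} are exact in $M$, since their classes vanish already in $A$. So $x,y,z$ lift by $(*)$. For a quadruple product, the right-hand sides of \eqref{eq:second}, formed from these lifts, are cocycles of degrees $\deg m+1-|\delta|$ and $\deg m+1-|\alpha|$. If $|\alpha|,|\delta|>0$, then $\eta,\xi$ lift by $(*)$. The value of the lifted system has degree $<2k$ and exact image in $R$, so it is exact by $(*)$ once more.

The case $|\delta|=0$ does not occur, because $\delta$ is then a constant and $m$ is trivial. If $\delta=0$, take $z=\xi=0$. If $\delta\ne0$, adding a cocycle to $\eta$ makes the value zero. The same applies to $\alpha$.

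(2) Use the algebra $M$ of Lemma \ref{lem:pointed}, and let $\mu\in S^i(A^+)$ represent the $n$-fold product $m$. For $n=2$ we are done by $(*)$, so let $n\ge3$. Write $\pi^*\mu=d_Tc$ in $T(R^+)$, and lift $c$ to $\hat c\in T(M)$ by the tensor powers of $\sigma$. Then $w=\mu-d_T\hat c$ is a cocycle with components
\[
w_r\in S^{i+r}(L_r),\qquad L_r=\ker\bigl(C_r(M)\to C_r(R^+)\bigr).
\]
The last component $w_{n-2}$ vanishes, since $\sigma$ commutes with $\del,\delbar$ and the last component of $d_Tc$ is zero. By descending induction on $r$, the cocycle $w$, and hence $\mu$, is a boundary provided that
\begin{equation}\label{eq:vanish}
H_S^{i+r}(L_r)=0\qquad\text{for }0\le r\le n-3.
\end{equation}

By the maximum principle, $\ddb$ is injective on the functions in $R^+$. They therefore generate a sum of squares, and $R^+$ starts in degree $1$. Now $L_r$ is a sum of $(r+1)$-fold tensor products of $K$ and $R^+$, each with at least one factor $K$. So $L_r$ starts in degree $2k+r$. The indices in \eqref{eq:vanish} satisfy $i+r\le i+n-3=0$, so $S^{i+r}$ has degree $\deg m+r<2k+r$. This proves \eqref{eq:vanish}.
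\end{proof}

The same argument handles other inputs, and part of the non-compact case.

\begin{prop}\label{prop:variants}
Let $m$ be a non-trivial $n$-fold product in the spectral sequence sense for $S_{p,q}$, with $n\geq 3$ and value of index $i$. Then $\pi^*m$ is non-trivial in the following cases.
\begin{enumerate}
\item $X$ is compact, $\deg m<2k$, and the input has any index, except when simultaneously $\deg m=2k-1$, $i\le0$ and the input has index $\ge2$.
\item $X$ is arbitrary, the input is a Bott--Chern class, and $\min(p,q)\le k$. This includes all triple ABC--Massey products of degree $<2k$.
\end{enumerate}
\end{prop}

\begin{proof}
Only \eqref{eq:vanish} has to be checked. In (1), the degree of $S^{i+r}$ is $\deg m+r$, unless $i\le0<i+r$, when it is one larger. The latter requires $i+n-2\ge2$. In (2), $L_r$ is equivalent to a complex in bidegrees $\ge(k,k)$, on which $S_{p,q}$ is zero at all indices $\le0$.
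\end{proof}

\section{Examples}\label{sec:ex}

We show that neither the exception in Proposition \ref{prop:variants}(1) nor the compactness in Theorem \ref{thm:main}(2) can be dropped. In both examples $k=2$, and a quadruple product of degree $3$ becomes a sum of double and triple products on the blow-up. Such a sum is killed by $d_1$ and $d_2$, since the complex $C_\bullet$ for $n=3$ is a subcomplex of that for $n=4$.

Both examples use a twisted version of the nilmanifold in \cite[\S3.2]{MS24}. Let $\Gamma=\Z[\sqrt{-1}]$, let $J(s_1,s_2,s_3)=(0,s_1,s_2)$, and let $\chi:2\Gamma\to\{\pm1\}$ be a non-trivial character. Put
\[
Y=\bigl(\C\times(\C/\Gamma)^3\bigr)/2\Gamma,\qquad \lambda\cdot(t,s)=\bigl(t+\lambda,\ \chi(\lambda)e^{-\lambda J}s\bigr).
\]
The forms $x=dt$ and $(y,z,w)=e^{tJ}ds$ satisfy $dx=dy=0$, $dz=xy$, $dw=xz$. They are the invariant forms of a complex parallelizable nilmanifold which doubly covers $Y$, and the deck transformation changes the signs of $y,z,w$. Call $y,z,w$ and their conjugates \emph{fiber letters}. Let $B\subseteq A_Y$ be spanned by the monomials in all eight forms with an even number of fiber letters. By Sakane's theorem that invariant forms compute the Dolbeault cohomology of such nilmanifolds \cite{Sa76}, this inclusion is an $E_1$-isomorphism. Averaging coefficients over the double cover gives a $B$-linear retraction $\av$ from currents to $B$, which commutes with $\del,\delbar$ and hence preserves cohomology classes.

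The differentials preserve the number of holomorphic fiber letters, the weight in which $x,y,z,w$ count $1,0,1,2$, and the two conjugate gradings. We refer to these four numbers as the \emph{multiweight}.

\begin{ex}[A compact manifold, input of index $2$]
Take $S=S_{3,2}$ on $Y$. The cochains
\[
x\otimes x\otimes x\otimes y\bar x\bar z,\qquad x\otimes x\otimes z\bar x\bar z,\qquad x\otimes w\bar w,\qquad xw\bar w,
\]
of indices $2,1,0,0$, form a zigzag up to signs. So $m=[xw\bar w]\in H_A^{2,1}$ is a quadruple product.

It is non-trivial. Suppose $xw\bar w=d_T(c_0+c_1+c_2)$ in $T(B^+)$, with all $c_r$ of the same multiweight as $xw\bar w$. Then $c_0=0$, the monomials of $c_1$ are $x\otimes w\bar w$ and $w\bar w\otimes x$, and those of $c_2$ consist of the letters $x,x,\bar x,z,\bar z$, with $z\bar z$ in one factor. Since $\del c_2=\delbar c_2=0$, that factor also contains $x$ and $\bar x$. This leaves one letter for two factors, so $c_2=0$. Then $\ddb c_1=0$ forces $c_1=0$, a contradiction.

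Blow up the torus $Z=\{t=s_2=0\}$. Its normal bundle is trivial, and $\av[Z]$ is a non-zero multiple of $x\bar xz\bar z=\ddb(w\bar w)$. We use that $(\pi_*,j^*)$ is injective on Bott--Chern and Aeppli cohomology \cite[Theorem 10]{Ste21b}. Choose a smooth form $\theta=[E]+\ddb u$, with $u$ invariant under $s\mapsto-s$. We have $\pi_*(\theta\wedge[E])=-[Z]$, whose class is zero, and $j^*[\theta]^2=0$. Hence $\theta^2=\ddb a$ for a smooth $a$. As $j^*x=0$, we have $\theta x=\ddb(ux)$. Choose a smooth invariant $b$ with $\ddb b=\theta x$ such that $b-ux$ is Aeppli-trivial. Then $\tau=[ax-\theta b]$ is a triple product.

The involution acts by $-1$ on $H_A^{1,0}(E)=\langle ds_1,ds_3\rangle$, so $[j^*b]=0$ and $j^*\tau=0$. Moreover $\pi_*\tau=[gx]$, where $g=\pi_*(a-u\theta)$ satisfies $\ddb g=-[Z]$. Thus $\av g=\lambda w\bar w+\kappa$ with $\lambda\ne0$ and $\ddb\kappa=0$. Comparing under $(\pi_*,j^*)$ gives $\tau=\lambda\pi^*m+\pi^*[\kappa x]$. Since $[\kappa x]$ is a double product, $\pi^*m$ is trivial.
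\end{ex}

\begin{ex}[A Stein manifold, Bott--Chern input]
Take $S=S_{3,3}$. There is a natural chain map $\nu$ from $S(V)$ to the total complex of $V$, sending index $i$ to degree $i+5$. It is the inclusion for $i\ge1$, and $\omega\mapsto\pm\del\omega^{2,\bullet}$ for $i\le0$. It factors through the Hodge filtration step $F^3V$, and the cones of the two factors are quasi-isomorphic to $V/\bar F^3V$ and $V/F^3V$. If $V$ is a tensor power of $A_X^+$ with $X$ Stein, these have no cohomology above degree $2$, by Cartan's Theorem B and the K\"unneth formula. So $\nu$ is an isomorphism on $H^i_S(V)$ for $i\ge-1$. It therefore identifies the images of $d_1,d_2,d_3$ in $H_S^{-1}(A_X^+)$ with those of the de Rham spectral sequence in $H^4_{dR}(X)$.

First consider
\[
X_0=\{(v,v')\in\C^2\times\C^2: G:=1+v\cdot v'\ne0\},\qquad Z_0=\{v=0\},
\]
based at the origin. On the blow-up, $[E]$ is represented by a form $\theta$ pulled back from $\mathbb P^1$, so $\theta^2=0$. The pluriharmonic function $f=\log|G|^2$ vanishes on $E$, so $\theta f=\del\eta+\delbar\eta'$ for smooth $\eta,\eta'$. The input $\theta\otimes\theta\otimes f$ gives the triple product $\tau=[\theta(\eta+\eta')]\in H_S^{-1}$. Consider the cycle
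\[
\Sigma:S^3\times S^1\to X_0\setminus Z_0,\qquad(v,\zeta)\mapsto(v,(\zeta-1)\bar v),
\]
on which $G=\zeta$. Write $\theta=d\alpha$ on $S^3$. Since $d\del\eta'=-\theta\,dG/G$, Stokes' theorem gives
\[
\int_\Sigma\nu\tau=\pm\int_\Sigma\theta\,\del\eta'=\pm\int_{S^3}\alpha\,d\alpha\cdot\int_{S^1}\frac{d\zeta}{\zeta}\ne0.
\]
By \eqref{eq:blow}, $\tau=\pi^*m_0+[\theta\beta]$, where $m_0\in H_S^{-1}(A_{X_0})$ and $\beta$ is an $S_{2,2}$-cocycle pulled back along the projection to $Z_0$. The last term is a double product, and it has a representative supported on $E$. Hence $\pi^*m_0$ is a sum of double and triple products, and $\int_\Sigma\nu m_0\ne0$. As $\Sigma$ is null-homotopic on $S^3\times\{1\}$, it factors up to homotopy through $S^4\vee S^1$. So $\nu m_0$ is non-zero on some $4$-sphere in $X_0$.

Next, $e=[xw\bar x\bar w]\in H_{dR}^4(Y)$ is, up to sign, the de Rham quadruple product with input $x\otimes x\otimes x\otimes y\bar x\bar w$. The part of $B$ with one fiber letter of each type has de Rham cohomology with basis $\{y,xw\}\cdot\{\bar y,\bar x\bar w\}$. Apart from $e$ itself, a tensor of classes with the multiweight of $e$ thus has at least four factors, so this product is non-trivial. By averaging, $e$ is proportional to the Poincar\'e dual of the torus $\{t=s_3=0\}$, which has trivial normal bundle. Composing its Pontryagin--Thom map $Y\to S^4$ with the sphere above gives a based map $F_0:Y\to X_0$ for which $F_0^*\nu m_0$ is a non-zero multiple of $e$.

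Finally, embed $Y\subseteq\mathbb R^N$ and take $F_0$ to be polynomial, by Weierstrass approximation. Let $X$ be a thin Stein tubular neighborhood of the totally real submanifold $Y\times0\subseteq\C^N\times\C^4$. Then $F(\xi,\xi')=F_0(\xi)+\xi'$ is a holomorphic submersion $X\to X_0$. Put $Z=F^{-1}(Z_0)$ and $m=F^*m_0$. By the first paragraph, $m$ is a non-trivial quadruple product of degree $3$ with input in $H_{BC}^{3,3}$. Since $F$ lifts to the blow-ups, $\pi^*m$ is trivial.
\end{ex}

\end{document}
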